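\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\one}{\mathbf 1}

\title{Sharper significance in a Markov chain without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chikina, Frieze and Pegden proved that a stationary state of a reversible Markov chain is an $\e$-outlier on a trajectory started from that state with probability at most $\sqrt{2\e}$, and asked whether the constant can be improved. We show that it can, with no further assumption on the chain. The probability is at most $\sqrt{7\e/4}$ for every $\e$, and at most $\sqrt{9\e/8}$ once $\e$ is below an absolute constant. Both bounds hold for every fixed trajectory length.

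In the other direction, we construct chains for which the probability exceeds $c\sqrt\e$ for all small $\e$, with $c>2/\pi$. Thus the arcsine law of the ordinary random walk is not the worst case. The exact constant remains open.
\end{abstract}

\section{Introduction}

Suppose that we are shown an object, such as a political districting, and wish to test whether it was drawn from a distribution $\mu$ which we can explore only through a reversible Markov chain. The simplest experiment is to give the states real labels, run the chain from the presented state, and see how its label ranks among those encountered. If the chain mixes slowly, this rank need not be uniform under the null hypothesis, so it cannot serve as a $p$-value without a correction.

Chikina, Frieze and Pegden \cite{CFP} found a correction which works for all reversible chains. Call $X_0$ an \emph{$\e$-outlier} on the trajectory $X_0,\dots,X_k$ if at most $\e(k+1)$ of these $k+1$ terms have a label no larger than that of $X_0$. Their theorem is that when $X_0\sim\mu$, this has probability at most $\sqrt{2\e}$. They gave an example where the probability is asymptotic to $\sqrt{\e/2\pi}$, and asked whether $\sqrt2$ can be lowered. Our first result answers this question.

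\begin{theorem}\label{t.all}
Let $X_0,X_1,\dots$ be a stationary reversible Markov chain with real labels on its states. For all $k$ and $\e$,
\[
\Pr(X_0\text{ is an $\e$-outlier on }X_0,\dots,X_k)\le\sqrt{7\e/4}.
\]
\end{theorem}

The test is of most interest for small $\e$, and there we can do substantially better.

\begin{theorem}\label{t.small}
There is an absolute constant $\e_0>0$ such that, for every chain as in Theorem \ref{t.all}, every $k$ and every $\e\le\e_0$,
\[
\Pr(X_0\text{ is an $\e$-outlier on }X_0,\dots,X_k)\le\tfrac34\sqrt{2\e}=\sqrt{9\e/8}.
\]
\end{theorem}

For the simple random walk on a long cycle, the arcsine law makes the probability tend to $\frac2\pi\arcsin\sqrt\e$ as $k\to\infty$. One might guess that no chain does worse when $\e$ is small. This is false.

\begin{theorem}\label{t.lower}
There is a constant $c>2/\pi$ such that for every sufficiently small $\e$, some finite stationary reversible chain and some $k$ make $X_0$ an $\e$-outlier with probability at least $c\sqrt\e$.
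\end{theorem}

These results do not determine the best constant in front of $\sqrt\e$. The best constant valid for all $\e$ lies between $1$ (take $\e=1$) and $1.323$. The best constant as $\e\to0$ is greater than $2/\pi$ and at most $1.061$. We have not been able to decide whether $\sqrt\e$ itself is always a valid bound. We also make no attempt to compute $\e_0$, so for a given numerical $\e$ it is Theorem \ref{t.all} that should be used. It multiplies each $p$-value reported in \cite{CFP} by $\sqrt{7/8}$, with no new runs of the chain.

The closest later work is by Chikina, Frieze, Mattingly and Pegden \cite{CFMP}. They isolated the second moment bound behind the theorem of \cite{CFP} (Observation \ref{o.cfp} below), and showed that its factor $2$ disappears if the trajectory length is a geometric random variable. They also analyzed a test using two trajectories. Earlier, Besag and Clifford \cite{BC} had obtained significance $\e$ by placing the presented state at a random position on a path, or at a leaf of a star. Howes \cite{Howes} extends this to trees, and Barber and Ramdas \cite{BR} treat samples obtained by taking an even number of steps from the presented state. All of these improvements change the experiment. For a single trajectory of fixed length, we know of no previous improvement on $\sqrt{2\e}$.

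Our upper bounds start from the counting argument of \cite{CFP}. The three exchangeable branches in Lemma \ref{l.star} are an instance of the star construction of \cite{BC}. The example for Theorem \ref{t.lower} uses the classical splitting of a walk at its minimum, from the fluctuation theory of Sparre Andersen; see \cite{Feller}, and \cite{Iv} for the Markov additive setting.

\section{Definitions}

Extend the chain to a stationary sequence $(X_t)_{t\in\mathbb Z}$. We use reversibility in two ways. The law of the sequence is unchanged by reflections of $\mathbb Z$; and given $X_t$, the sequences $X_{t+1},X_{t+2},\dots$ and $X_{t-1},X_{t-2},\dots$ are independent and identically distributed.

To remove ties, add to the state a uniform number in $[0,1]$, drawn afresh at each step. The enlarged chain, still written $X_t$, is stationary and reversible. Say that time $t'$ is \emph{below} time $t$ if $X_{t'}$ has the smaller label, or has the same label and the smaller uniform number.

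The upper bounds are trivial if $\e\ge1$ or $\e(k+1)<1$. By decreasing $\e$, we may therefore assume that
\[
\e=\frac m{k+1}\quad\text{for an integer }1\le m\le k.
\]
A time $t$ is \emph{right-small} if fewer than $m$ of the times $t+1,\dots,t+k$ are below it. \emph{Left-small} is defined symmetrically, and $t$ is \emph{good} if it is both. For $j\ge0$, let
\[
q_j(\sigma)=\Pr(\text{fewer than $m$ of the times $1,\dots,j$ are below }0\mid X_0=\sigma).
\]
This is nonincreasing in $j$. Inside an expectation, $q_j$ means $q_j(X_0)$. If $X_0$ is an $\e$-outlier then $0$ is right-small, so our task is to bound $\E q_k$. Note that a given time is good with probability $\E q_k^2$.

\begin{observation}[\cite{CFP,CFMP}]\label{o.cfp}
Any $k+1$ consecutive times include fewer than $2m$ good ones. Moreover, $\E q_j^2\le 2m/(j+1)$ for all $j\ge0$.
\end{observation}

\begin{proof}
The highest good time in the interval has fewer than $m$ of the others on each side. Taking expectations gives $(k+1)\E q_k^2\le2m$, and the same argument applies with any $j$ in place of $k$.
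\end{proof}

The bound $\sqrt{2\e}$ follows from this by the Cauchy--Schwarz inequality.

\section{Proof of Theorem \ref{t.all}}

We apply reversibility a second time, at the center of the interval. Let $h=\lceil k/2\rceil$, and let $G$ be the number of good times among the $k+1$ times $h-k,\dots,h$. Of the $m$ lowest times in $[1,2h]$, let $\eta$ be the number which lie in $[1,h]$. Define $\eta'$ in the same way from $[-2h,-1]$ and $[-h,-1]$.

\begin{observation}\label{o.count}
$G\le m+\max(\eta,\eta')$.
\end{observation}

\begin{proof}
Suppose $G>0$, and let $t$ be the highest good time in $[h-k,h]$. Assume $t\ge0$; the other case is symmetric, since $h-k\ge-h$. At most $m$ of the good times lie in $[h-k,t]$. So it suffices to show that at most $\eta$ times in $(t,h]$ are below $t$.

Suppose there are more. Then one of them is not among the $m$ lowest times of $[1,2h]$, so these $m$ lowest times are all below $t$. Exactly $m-\eta$ of them lie in $(h,2h]$. Hence at least $m+1$ times in $(t,2h]$ are below $t$. As $2h\le t+k+1$, at least $m$ of these lie in $(t,t+k]$, contradicting that $t$ is right-small.
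\end{proof}

\begin{observation}\label{o.max}
$\E\max(\eta,\eta')\le 3m/4$.
\end{observation}

\begin{proof}
Reflecting $[1,2h]$ about its midpoint turns $\eta$ into $m-\eta$, so $\E\eta=m/2$. Given $X_0$, the variables $\eta$ and $\eta'$ are independent with the same law. Therefore
\[
\E\eta\eta'=\E\big(\E(\eta\mid X_0)^2\big)\ge m^2/4.
\]
Both variables lie in $[0,m]$, so $\max(\eta,\eta')\le\eta+\eta'-\eta\eta'/m$. Now take expectations.
\end{proof}

Together these give $(k+1)\E q_k^2=\E G\le7m/4$. Thus $(\E q_k)^2\le\E q_k^2\le7\e/4$, which proves the theorem.\qed

\section{Proof of Theorem \ref{t.small}}

Here we also improve on the Cauchy--Schwarz step. That step is tight only when $q_k$ is constant, in which case the trajectory following a left-small time is distributed like a stationary one. Left-small times then cannot be crowded just before the deep local minima of the trajectory. But spreading them out takes up time, which makes deep local minima, and hence good times, less frequent. We will measure this trade-off with a potential function.

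Throughout, $\e$ is small and the constants in $O(\cdot)$ are absolute. Put
\[
\delta=\e^{1/12},\qquad b=\lceil m/\delta^4\rceil,
\]
and let $N$ be the largest even integer with $(N+2)b\le k$. Then $1/N=O(\delta^8)$ and $Nb=(1-O(\delta^8))(k+1)$.

\subsection{Passing to blocks}

Let $h=\lfloor k/2\rfloor$. Call a time $t$ \emph{ordinary} if
\[
q_b(X_t)\le\delta\quad\text{and}\quad q_h(X_t)\le\sqrt\e/\delta.
\]
\emph{Block $i$} consists of the times $ib,\dots,ib+b-1$. To compare blocks we use a modified order on times, in which all ordinary times come first and the order within each of the two classes is unchanged. One block is \emph{lower} than another if it contains the minimum of their union in the modified order. For individual times, ``below'' keeps its original meaning.

Block $i$ is a \emph{left record} if it is the lowest of the blocks $i-N,\dots,i$, and a \emph{right record} if it is the lowest of $i,\dots,i+N$. It is a \emph{valley} if it is both.

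Let $R_t$ be the event that $t$ is ordinary and right-small, and that no ordinary time in the $N$ blocks following the block of $t$ is below $t$. On $R_t$, the block of $t$ is a right record. Define $L_t$ symmetrically, and set
\[
\lambda_t=\Pr(L_t\mid X_t),\qquad \rho_t=\Pr(R_t\mid X_t),\qquad I_t=\one\{\lambda_t\ge\delta\sqrt\e\}.
\]
We will work with
\[
Q=\frac1b\sum_{t=0}^{b-1}\E\big(I_t\sqrt{\lambda_t\rho_t}\,\big)
\]
in place of $\E q_k$.

\begin{lemma}\label{l.blocks}
$\E q_k\le Q+O(\delta\sqrt\e)$.
\end{lemma}

\begin{proof}
By Observation \ref{o.cfp}, we have $\E q_b^2\le2\delta^4$, $\E q_h^2\le4\e$ and $\E q_k^2\le2\e$. So by Cauchy--Schwarz, the probability that $t$ is right-small but not ordinary is at most
\[
\frac{\E q_kq_b}{\delta}+\frac{\delta\,\E q_kq_h}{\sqrt\e}=O(\delta\sqrt\e).
\]

Now suppose that $t$ is ordinary and right-small, but $R_t$ fails. Let $j$ be the number of times after $t$ in its own block. Let $\tau>j$ be least such that $t+\tau$ is ordinary and below $t$. Then $\tau\le j+Nb\le k-b$. Every time below $t+\tau$ is below $t$, so fewer than $m$ of the $k-\tau$ times after $t+\tau$ are below $t+\tau$. Given the trajectory up to the stopping time $t+\tau$, this has probability $q_{k-\tau}(X_{t+\tau})$. Since $t+\tau$ is ordinary, that is at most $\sqrt\e/\delta$ if $\tau\le h$, and at most $\delta$ if $h<\tau\le k-b$.

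In the first case we also use that fewer than $m$ of the $j$ times after $t$ are below $t$, and in the second case the same fact for the $h$ times after $t$. The total probability is thus at most
\[
\frac{\sqrt\e}{\delta}\,\E q_j+\delta\,\E q_h.
\]
As $\E q_j\le\sqrt{2m/(j+1)}$, the average of $\E q_j$ over $0\le j<b$ is at most $2\sqrt{2m/b}=O(\delta^2)$.

It follows that the nonnegative quantity $q_k(X_t)-\rho_t$ has expectation $O(\delta\sqrt\e)$, on average over a block. By reflection the same holds for $q_k(X_t)-\lambda_t$. Since $I_t\sqrt{\lambda_t\rho_t}\ge\min(\lambda_t,\rho_t)-\delta\sqrt\e$, the lemma follows.
\end{proof}

\subsection{Records and valleys}

In this subsection, intervals are intervals of blocks. Call block $i$ \emph{descending} if the lowest block of $[i-N,i]$ is a left record but not a right record. Define
\[
v=N\Pr(\text{block $0$ is a valley}),\qquad d=\Pr(\text{block $0$ is descending}).
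\]
A valley in $[0,N]$ is necessarily the lowest block there. So the lowest block of $[0,N]$ is a valley with probability $(N+1)v/N$. It is only a left record with probability $d$, and by reflection it is only a right record with probability $d$. Hence
\begin{equation}\label{e.budget}
v+2d\le1.
\end{equation}
Let $\zeta(j)\le\infty$ be the first right record at or after block $j$.

\begin{observation}\label{o.descent}
If $j$ is a left record and $j\le i\le\zeta(j)$, then either block $i$ is a valley, or it is descending and not a right record.
\end{observation}

\begin{proof}
Let $j'$ be the lowest block of $[j,i]$. It is the lowest block of $[j-N,i]$, so it is a left record. If it is also a right record, then $j'=i=\zeta(j)$ and $i$ is a valley. Otherwise some block in $(i,j'+N]$ is lower than $j'$. Then $i$ is not a right record, and $j'$ is the lowest block of $[i-N,i]$, so $i$ is descending.
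\end{proof}

Let $a_i=\Pr(\zeta(0)=i)$. This sequence is nonincreasing, because $\zeta(0)=i+1$ implies $\zeta(1)=i+1$. For $0\le i\le N$, we have $\zeta(0)=i$ exactly when $i$ is a right record and is the lowest block of $[0,i]$. Consequently $a_N=v/N$, and $a_0+\dots+a_N$ is the probability that the lowest block of $[0,N]$ is a right record. This gives
\begin{equation}\label{e.excess}
\sum_{i=0}^N(a_i-a_N)=d.
\end{equation}
The next lemma limits how quickly the $a_i$ can fall.

\begin{lemma}\label{l.star}
We have $v\le2/3$, and with $n=N/2$,
\[
\sum_{i=0}^{n-1}|a_i-a_{n-1-i}|\le\sqrt{2/3-v}.
\]
\end{lemma}

\begin{proof}
Let $J$ be the lowest block of $[0,n-1]$. Let $\alpha$ and $\alpha'$ be the conditional probabilities, given $X_{-1},\dots,X_{nb}$, that $J$ is a left record and a right record, respectively. The two events are conditionally independent, so
\[
\E\alpha\alpha'=\Pr(J\text{ is a valley})=v/2.
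\]

Given $X_{-1}$, the segments $(X_0,\dots,X_{nb-1})$ and $(X_{-2},\dots,X_{-nb-1})$ are independent and identically distributed. Add a third such segment, conditionally independent of them. If $J$ is a left record, then it is lower than the blocks $-n-1,\dots,-1$, so the first segment has a smaller minimum than the second in the modified order. Thus $\E\alpha^2$ is at most the probability that the first segment has a smaller minimum than both of the others. The modified order depends only on the states, so by exchangeability this probability is $1/3$.

Likewise $\E\alpha'^2\le1/3$, and therefore $\E(\alpha-\alpha')^2\le2/3-v$. Finally, $\E(\alpha';J=i)=a_i$, and by reflection $\E(\alpha;J=i)=a_{n-1-i}$. So the sum in the lemma is at most $\E|\alpha-\alpha'|\le\sqrt{2/3-v}$.
\end{proof}

Set $r=e^{-3/N}$ and $S=\sum_{i\ge0}a_ir^{i+1}$.

\begin{lemma}\label{l.S}
$S\le v/3+0.518\,d+0.241\sqrt{2/3-v}$.
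\end{lemma}

\begin{proof}
We have $a_i\le a_N$ for $i>N$, and $a_N\sum_{i\ge0}r^{i+1}\le v/3$. In view of \eqref{e.excess} and Lemma \ref{l.star}, it suffices to prove that
\[
\sum_{i=0}^Nw_ir^{i+1}\le0.518\sum_{i=0}^Nw_i+0.241\sum_{i=0}^{n-1}|w_i-w_{n-1-i}|
\]
whenever $w_0\ge\dots\ge w_N\ge0$, and then take $w_i=a_i-a_N$.

Both sides are linear on such sequences, so we may assume $w_i=\one\{i<j\}$. Bounding the left side by an integral and putting $x=j/N$, we need
\[
\tfrac13(1-e^{-3x})\le0.518\,x+0.482\max\{0,\min(x,\tfrac12-x)\}.
\]
For $x\le\frac14$ this holds because the right side is $x$. For $x\ge\frac12$ it holds because $(1-e^{-3x})/(3x)$ is decreasing and equals $0.5179\ldots$ at $\frac12$. On $[\frac14,\frac12]$ the left side has slope above $0.22$ and the right side has slope $0.036$, so the inequality follows from the case $x=\frac12$.
\end{proof}

\subsection{The potential function}

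Define
\[
\Psi(x)=\begin{cases}\frac23x-\frac16x^2,&0\le x\le1,\\[2pt] \frac12+\frac13\log x,&x\ge1,\end{cases}
\qquad\qquad \Omega(x)=\tfrac13+\Psi'(x).
\]
Then $0<\Psi'\le\frac23$, the derivative $\Psi'$ is $\frac13$-Lipschitz, and $x\Psi'(x)\le\frac13$. The last of these gives
\begin{equation}\label{e.decay}
\Psi(x)-\Psi(rx)\le1/N.
\end{equation}

\begin{observation}\label{o.psi}
$\Psi(x)+1/\Omega(x)\le1+\frac{193}{192}x$ for all $x\ge0$.
\end{observation}

\begin{proof}
For $x\le1$ we have $1/\Omega(x)=3/(3-x)\le1+x/3+x^2/6$, so the left side is at most $1+x$. For $x\ge1$ we have $1/\Omega(x)=3x/(x+1)$, and $\log x\le x-1$ gives
\[
\Psi(x)+\frac1{\Omega(x)}-1-x\le\frac{(x-1)(5-4x)}{6(x+1)}\le\frac{1/16}{12}\le\frac x{192}.\qedhere
\]
\end{proof}

Let $s=1.15$, and give each time $t$ the two weights
\[
z_t=\frac{s\,I_t\one_{L_t}}{Nb\,\lambda_t},\qquad y_t=\frac{\rho_t\one_{L_t}}{2m},
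\]
where $z_t=0$ if $I_t=0$. Let $Z_i$ and $Y_i$ be the sums of these weights over block $i$. By the Markov property and the definition of $I_t$,
\begin{equation}\label{e.z}
\E(z_t\mid X_t,X_{t+1},\dots)\le\frac s{Nb},\qquad Z_i\le\frac s{N\delta\sqrt\e}=O(\delta).
\end{equation}
We let the weights $Z_j$ accumulate, discounting by $r$ at each block and starting again after each right record:
\[
M_i=\sum_{j<i}r^{i-j}Z_j\one\{\zeta(j)\ge i\}.
\]
The sequence $(M_i)$ is bounded and stationary. We have $M_1=0$ if block $0$ is a right record, and $M_1=r(M_0+Z_0)$ otherwise.

Sum the inequality $2\sqrt{z_ty_t}\le z_t\Omega(M_0)+y_t/\Omega(M_0)$ over block $0$, take expectations, and multiply by $N$. The result is
\begin{equation}\label{e.amgm}
2\sqrt s\;Q\sqrt{\frac{Nb}{2m}}\le N\E\big(Z_0\Omega(M_0)\big)+N\E\big(Y_0/\Omega(M_0)\big).
\end{equation}
Let $V$ be the event that block $0$ is a valley.

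\begin{lemma}\label{l.three}
We have
\begin{align}
N\E\big(Y_0/\Omega(M_0)\big)&\le N\E\big(1/\Omega(M_0);V\big),\label{e.one}\\
N\E\big(Z_0\Omega(M_0)\big)&\le s/3+d+N\E\big(\Psi(M_0);V\big)+O(\delta),\label{e.two}\\
N\E(M_0;V)&\le sS.\label{e.three}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{e.one}, let $t$ lie in block $0$. On $L_t$, block $0$ is a left record, so none of the blocks $-N,\dots,-1$ is a right record. Whether an earlier block is a right record depends only on negative times. Thus $\one_{L_t}/\Omega(M_0)$ is determined by the trajectory up to time $t$, and the Markov property gives
\[
\E\frac{y_t}{\Omega(M_0)}=\E\frac{\one_{L_t\cap R_t}}{2m\,\Omega(M_0)}.
\]
On $L_t\cap R_t$, the time $t$ is good and $V$ occurs. By Observation \ref{o.cfp} the block has fewer than $2m$ good times, so summing over $t$ proves \eqref{e.one}.

For \eqref{e.two}, note that \eqref{e.z} gives $N\E Z_0\le s$ and $N\E Z_0^2=O(\delta)$. Also
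\[
Z_0\Psi'(M_0)\le\Psi(M_0+Z_0)-\Psi(M_0)+Z_0^2/6.
\]
Since $\E\Psi(M_0)=\E\Psi(M_1)$, we obtain
\[
N\E\big(Z_0\Omega(M_0)\big)\le s/3+N\E\big(\Psi(M_0+Z_0)-\Psi(M_1)\big)+O(\delta).
\]
The difference $\Psi(M_0+Z_0)-\Psi(M_1)$ vanishes unless $M_0+Z_0>0$. In that case some $j\le0$ has $Z_j>0$ and $\zeta(j)\ge0$. Such a $j$ is a left record, so Observation \ref{o.descent} leaves two possibilities. If $V$ occurs, which has probability $v/N\le1/N$, the difference is at most $\Psi(M_0)+O(\delta)$. If block $0$ is descending and not a right record, which has probability at most $d$, the difference is at most $1/N$ by \eqref{e.decay}. This proves \eqref{e.two}.

For \eqref{e.three}, let $i\ge0$. The block $-i-1$ contributes to $M_0\one_V$ only if $\zeta(-i)=0$. This event has probability $a_i$ and depends only on the blocks from $-i$ onward. So by \eqref{e.z}, the expected contribution is at most $r^{i+1}a_is/N$. Now sum over $i$.
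\end{proof}

By Lemma \ref{l.three} and Observation \ref{o.psi}, the right side of \eqref{e.amgm} is at most
\[
s/3+v+d+\tfrac{193}{192}sS+O(\delta).
\]
Write $v=\frac23-u^2$ with $u\ge0$, so that $d\le\frac16+\frac12u^2$ by \eqref{e.budget}. Using $\frac{193}{192}s\le1.156$ and Lemma \ref{l.S}, we find
\begin{align*}
s/3+v+d+\tfrac{193}{192}sS&\le0.3834+1.3854\,v+1.599\,d+0.2786\,u\\
&\le1.5735+0.2786\,u-0.5859\,u^2\\
&\le1.607.
\end{align*}
Now $1.607/(2\sqrt{1.15})<0.7493$, and $2m/(Nb)=2\e(1+O(\delta^8))$. So \eqref{e.amgm} and Lemma \ref{l.blocks} give
\[
\E q_k\le\big(0.7493+O(\e^{1/12})\big)\sqrt{2\e}.
\]
This is at most $\frac34\sqrt{2\e}$ when $\e$ is below an absolute constant, proving Theorem \ref{t.small}.\qed

\section{An example where the constant exceeds $2/\pi$}

We prove Theorem \ref{t.lower} by combining a simple random walk with a slow walk whose steps depend on a hidden sign.

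Let $J_0,J_1,\dots$ be independent uniform signs, and let $\gamma>0$ be small. Given the signs, the walk $W_0,W_1,\dots$ has independent steps. The length of the step $W_{i+1}-W_i$ is uniform in $[1,2]$ if $J_i=J_{i+1}=1$, and uniform in $[0,1]$ otherwise. Independently of its length, the step is upward with probability $\frac12+\gamma(J_{i+1}-J_i)$. This description is unchanged by reversing time.

Let $f_n=\Pr(W_1,\dots,W_n>W_0\mid J_0)$, with $f_0=1$. The minimum of $W_0,\dots,W_n$ is almost surely unique, and it occurs at position $i$ with probability $\E f_if_{n-i}$. These probabilities sum to $1$, so
\[
\E\Big(\sum_nf_nx^n\Big)^2=\frac1{1-x}.
\]
Write $f_n=u_n+g_n$, where $u_n=\binom{2n}n4^{-n}$ has generating function $(1-x)^{-1/2}$. The identity becomes
\begin{equation}\label{e.gen}
\sum_n(\E g_n)x^n=-\tfrac12\sqrt{1-x}\;\E\Big(\sum_ng_nx^n\Big)^2.
\end{equation}

We have $g_0=0$ and $g_1=-\gamma J_0$. The second step is longer than the first with probability $\frac38$ if $J_0=1$, and $\frac58$ if $J_0=-1$. So when $\gamma=0$, the corresponding values of $f_2$ are $\frac{13}{32}$ and $\frac{11}{32}$, and in general $g_2=J_0/32+O(\gamma)$. Comparing coefficients in \eqref{e.gen} gives $\E g_1=0$ and
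\begin{equation}\label{e.coeffs}
\E g_2=-\frac{\gamma^2}2,\qquad \E g_3=\frac\gamma{32}+O(\gamma^2),\qquad \E g_4=-\frac1{2048}+O(\gamma).
\end{equation}

Fix a small $\theta>0$ and take $\gamma=\theta/80$. Consider a process with two independent coordinates. At each step, the first coordinate makes a move of $(J,W)$ with probability $\theta/k$ and otherwise stays put. The second coordinate is a simple random walk. States are ordered by $W$, with ties broken by the simple random walk. The initial state is then an $\e$-outlier on $k$ steps provided that both of the following hold:
\begin{enumerate}
\item From its first move onward, $W$ is above its initial value.
\item Before that move, the simple random walk is at or below its initial value at most $\e(k+1)$ times.
\end{enumerate}

Let $k\to\infty$. The number of moves of $W$ becomes Poisson with mean $\theta$. Given that there are $n$ moves, the fraction of time before the first converges in law to $T_n$, the minimum of $n$ independent uniform numbers in $[0,1]$, where $T_0=1$. By the arcsine law \cite{Feller}, the fraction of time a simple random walk spends at or below its start has limiting distribution function $\frac2\pi\arcsin\sqrt x$. So the probability that both conditions hold tends to
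\[
P(\e)=\sum_{n\ge0}\frac{e^{-\theta}\theta^n}{n!}\,(\E f_n)\,\E\Big(\tfrac2\pi\arcsin\sqrt{\min(1,\e/T_n)}\Big).
\]
A beta integral gives $\E T_n^{-1/2}=1/u_n$. By Fatou's lemma, \eqref{e.coeffs} and $|g_n|\le1$,
\begin{align*}
\liminf_{\e\to0}\frac{P(\e)}{\frac2\pi\sqrt\e}&\ge1+e^{-\theta}\sum_{n\ge2}\frac{\theta^n\,\E g_n}{n!\,u_n}\\
&=1+\theta^4\Big(-\frac1{9600}+\frac1{4800}-\frac1{13440}\Big)+O(\theta^5)\\
&=1+\frac{\theta^4}{33600}+O(\theta^5).
\end{align*}
This exceeds $1$ when $\theta$ is small enough.

It remains to make the chain finite. With $\e$ and a large $k$ fixed, round the step lengths of $W$ to a fine grid, and wrap both $W$ and the simple random walk around long cycles. The transition matrix is symmetric, so the chain started from the uniform distribution is stationary and reversible. Label its states in the order above. If the grid is fine enough and the cycles are long enough, then with probability arbitrarily close to $1$ neither change affects any comparison in the first $k$ steps. This proves Theorem \ref{t.lower}.\qed

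\end{document}
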